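\documentclass[reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newcommand{\s}{{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the middle four levels theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregor, J\"ager, M\"utze, Sawada and Wille proved that the middle four levels of the $(2n+1)$-dimensional hypercube have a Hamilton cycle for every $n\geq 1$.
We give a short, self-contained proof.
It splits the graph into middle levels graphs of smaller dimension, takes a cycle factor in each of them, and joins the cycles along three explicit families of 4-cycles.
Neither the middle levels theorem nor the 6-cycles of the earlier proofs are needed.
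With one more page, the method gives the theorem of Gregor, Mi\v{c}ka and M\"utze on the middle $2\ell$ levels for all $\ell\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A Gray code for a set of bitstrings is a cyclic ordering of the set in which neighbors differ in one position.
For the set of all strings of a given length, such an ordering is found by an easy induction.
The task is much harder when the number of 1s is confined to an interval.
To state it in the language of graphs, let $Q_n$ be the \emph{$n$-cube}, whose vertex set is $\{0,1\}^n$ and whose edges join strings at Hamming distance one.
Its \emph{level $i$} consists of the strings with exactly $i$ many 1s.
The following question goes back to Buck and Wiedemann~\cite{BW}; see~\cite{GJMSW} for its history.

\begin{problem}[middle $2\ell$ levels problem]
Let $n\geq 1$ and $1\leq\ell\leq n+1$.
Is the subgraph of $Q_{2n+1}$ induced by the levels $n+1-\ell,\ldots,n+\ell$ Hamiltonian?
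\end{problem}

The answer is yes.
This was shown for $\ell=1$ by M\"utze~\cite{M16}, for $\ell=2$ by Gregor, J\"ager, M\"utze, Sawada and Wille~\cite{GJMSW}, and for all $\ell\geq 2$ by Gregor, Mi\v{c}ka and M\"utze~\cite{GMM}.

\subsection{Our results}

We give a new and simpler proof of the main result of~\cite{GJMSW}.

\begin{theorem}[\cite{GJMSW}]\label{thm:four}
The levels $n-1,n,n+1,n+2$ of $Q_{2n+1}$ induce a Hamiltonian graph for every $n\geq 1$.
\end{theorem}

A variant of the construction works by induction on the number of levels, and so we also obtain a short proof of the following generalization.

\begin{theorem}[\cite{GMM}]\label{thm:all}
The middle $2\ell$ levels of $Q_{2n+1}$ induce a Hamiltonian graph whenever $2\leq\ell\leq n+1$.
\end{theorem}

\subsection{Related work}

The proof for $\ell=1$ was shortened by Gregor, M\"utze and Nummenpalo~\cite{GMN}, and then brought down to two pages by M\"utze~\cite{M24}.
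For Theorem~\ref{thm:four} we know only of the proofs in~\cite{GJMSW} and~\cite{GMM}.
Both start from a \emph{cycle factor}, that is, a set of vertex-disjoint cycles covering all vertices, and merge its cycles along a spanning tree of an auxiliary graph.
In~\cite{GJMSW}, the factor is assembled from parts of seven matchings that generalize the lexical matchings of Kierstead and Trotter~\cite{KT}.
Its cycles are traced through the four levels by a case analysis, and they are merged along 6-cycles whose properties are imported from~\cite{GMN}.
In~\cite{GMM}, the factor has short and long cycles, which are merged along 4-cycles and 6-cycles.

\subsection{Proof ideas}

We keep this two-step strategy, but choose a factor whose cycles need no tracing.
The parenthesis matching of Greene and Kleitman~\cite{GK} cuts the four levels into single edges and copies of smaller middle levels graphs.
In each copy we use the cycle factor from~\cite{M24}, and we absorb each single edge by a detour.
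The detours supply enough 4-cycles to merge everything.
Merges along 4-cycles cannot interfere as long as they remove different edges, so the order of the edges along a cycle never matters.

Several ingredients are borrowed.
Reducing consecutive levels to smaller middle levels graphs by fixing coordinates is an idea of Havel~\cite{H}, developed further in~\cite{MS,GM}.
Lemma~\ref{lem:join} is standard; see e.g.~\cite{GMM}.
Lemma~\ref{lem:mid} and its proof are the first step of~\cite{M24}, and our connectivity argument, like those in~\cite{GJMSW,M24}, turns a tree into a star one leaf at a time.
The new ingredients are the cycle factor of Section~\ref{sec:factor}, the 4-cycles of Section~\ref{sec:pairs}, and the induction of Section~\ref{sec:all}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes notation and proves the two known lemmas.
Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}.
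Section~\ref{sec:all}, which is not needed for it, contains the proof of Theorem~\ref{thm:all}.
Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bitstrings, Dyck words, and plane trees}

The \emph{height} $h(x)$ of a bitstring $x$ is its number of 1s minus its number of 0s.
We write $|x|$ for the length of $x$ and $\eps$ for the empty string.
A \emph{Dyck word} is a string of height~0 with no prefix of negative height.
Let $D$ be the set of all Dyck words, including~$\eps$, and let $D_m$ be the set of those of length~$2m$.

Read 1s as opening and 0s as closing parentheses, and match them as usual.
This gives the unique factorization
\begin{equation}\label{eq:fact}
y=u_0\,0\,\cdots\,u_{p-1}\,0\,u_p\,1\,u_{p+1}\cdots 1\,u_{p+q},\qquad u_0,\ldots,u_{p+q}\in D,
\end{equation}
of an arbitrary string $y$, in which the displayed bits are the unmatched ones.
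We write $p(y)$ and $q(y)$ for the numbers of unmatched 0s and 1s, so $h(y)=q(y)-p(y)$.

A nonempty Dyck word has exactly one expression of the form $1u0v$ and exactly one of the form $u1v0$ with $u,v\in D$.
Hence the \emph{rotation} $r(1u0v):=u1v0$, with $r(\eps):=\eps$, permutes~$D_m$.
A word $x\in D_m$ records the closed walk around an ordered rooted tree with $m$ edges, with a 1 for the first and a 0 for the second traversal of each edge.
The word $r(x)$ records the same walk started one step later, and therefore $r^{2m}(x)=x$.
The orbit $[x]$ of $x$ under $r$ is called a \emph{plane tree}.
Starting the walk at a leaf shows that
\begin{equation}\label{eq:leaf}
\text{if $x\neq\eps$, then $[x]$ contains $1v0$ and $r(1v0)=v10$ for some $v\in D$.}
\end{equation}

\subsection{Joining cycles}

We denote an edge of the cube by the string with a $\s$ in the position where its ends differ.
Two edges form a \emph{flippable pair} if they have the $\s$ in the same position and differ in exactly one other position.
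They are then opposite edges of a 4-cycle, and to \emph{flip} the pair is to replace them by the other two edges of that 4-cycle.
If the two edges lie on disjoint cycles, then the flip merges these cycles into one.

\begin{lemma}\label{lem:join}
Let $\cC$ be a cycle factor of an induced subgraph $G$ of a cube.
Consider a set of flippable pairs of edges of $\cC$ such that no edge is in two pairs.
Let $\cH$ be the graph on the cycles of $\cC$ in which each pair links the cycles containing its two edges.
If $\cH$ is connected, then $G$ has a Hamilton cycle that contains all edges of $\cC$ that are in no pair.
\end{lemma}

\begin{proof}
Flip the pairs of a spanning tree of $\cH$ one at a time.
At every stage, the current cycles correspond to the components of the forest processed so far.
The two edges of the next pair are still present and lie on different cycles, which the flip merges.
\end{proof}

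\subsection{A cycle factor in the middle two levels}

Let $M_m$ be the subgraph of $Q_{2m+1}$ induced by the strings of height $\pm1$.
The graph $M_0$ is a single edge.
We regard it as a cycle of length~2 that uses two copies of this edge.

\begin{lemma}[\cite{M24}]\label{lem:mid}
For every $m\geq 0$, the graph $M_m$ has a cycle factor consisting of one cycle $C[x]$ for each plane tree $[x]$, $x\in D_m$.
The cycle $C[x]$ contains all cyclic shifts of the edge $x\s$.
If $x=1u0v$ with $u,v\in D$, then it also contains all cyclic shifts of $1u\s v0$.
\end{lemma}

\begin{proof}
Let $m\geq 1$, and let $\sigma$ move the last symbol of a string to the front.
Matching parentheses cyclically in a vertex of $M_m$ leaves exactly one bit $\beta$ unmatched.
Thus the vertex is $\sigma^i(x\beta)$ for a unique choice of $x\in D_m$, $\beta\in\{0,1\}$ and $i\in\mathbb{Z}_{2m+1}$ (this is the cycle lemma).
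So the edges $e(x,i):=\sigma^i(x\s)$ form a perfect matching.
For $x=1u0v$, the edge $\sigma^i(1u\s v0)$ joins the lower end $\sigma^i(1u0v0)$ of $e(x,i)$ to
\[
\sigma^i(1u1v0)=\sigma^{i+1}(u1v0\,1),
\]
which is the upper end of $e(r(x),i+1)$.
The two kinds of edges therefore form a cycle factor, whose cycles correspond to the orbits of the permutation $(x,i)\mapsto(r(x),i+1)$.
The $2m$th power of this permutation is $(x,i)\mapsto(x,i-1)$, so its orbits are the sets $[x]\times\mathbb{Z}_{2m+1}$.
\end{proof}

\section{The middle four levels problem}\label{sec:four}

Fix $n\geq 1$, and let $G$ be the graph in Theorem~\ref{thm:four}.
Its vertices are the strings $y\beta$ of height $\pm1$ or $\pm3$, where $|y|=2n$ and $\beta$ is a bit.
From now on, the letters $a,b,u,v$ always denote Dyck words.

\subsection{Construction of the cycle factor}\label{sec:factor}

For $0\leq m\leq n-1$, consider the following sets of strings of length $2n+1$:
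\begin{align*}
\text{a \emph{lower block}}\quad&\{\,a0u0\,z\,\beta : z\beta\in M_m\,\}&&\text{for each choice of $a,u$,}\\
\text{an \emph{upper block}}\quad&\{\,z\,1u1b\,\beta : z\beta\in M_m\,\}&&\text{for each choice of $u,b$.}
\end{align*}
Each block induces a copy of $M_m$ in $G$, at heights $-3,-1$ for a lower block and at heights $1,3$ for an upper block.
Let $T$ be the set of triples $(a,u,b)$ with $|aub|=2n-2$.

\begin{lemma}\label{lem:part}
The vertex set of $G$ is partitioned by the blocks, the edges $a0u1b\s$ with $(a,u,b)\in T$, and the edges $1u0b\s$ with $(\eps,u,b)\in T$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fact}, a vertex $y\beta$ of negative height lies in a block if and only if $p(y)\geq 2$, and a vertex of positive height does so if and only if $q(y)\geq 2$.
In both cases the block is unique.
We have $q(y)\leq p(y)$ in the first case and $p(y)\leq q(y)$ in the second, and $p(y)+q(y)$ is even.
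So $y\beta$ lies in no block exactly if $p(y)=q(y)\leq 1$.
This means that $y=a0u1b$ or $y=1u0b$, with uniquely determined factors.
\end{proof}

Cover every block by the cycle factor from Lemma~\ref{lem:mid}.
For $(a,u,b)\in T$, let
\begin{itemize}
\item $L(a,u,b)$ be the copy of $C[b]$ in the lower block given by $a,u$; it contains $a0u0b\s$;
\item $U(a,u,b)$ be the copy of $C[a]$ in the upper block given by $u,b$; it contains $a1u1b\s$.
\end{itemize}
Every cycle receives at least one such name, and
\begin{equation}\label{eq:rot}
L(a,u,b)=L(a,u,r(b)),\qquad U(a,u,b)=U(r(a),u,b).
\end{equation}

It remains to cover the single edges from Lemma~\ref{lem:part}.
Given a flippable pair $e,e'$ with $e'$ on a cycle, we \emph{insert $e$ at $e'$} by replacing $e'$ with the path formed by the other three edges of the 4-cycle.
We insert every edge $a0u1b\s$ at $a0u0b\s$, and every edge $1u0b\s$ at $1u1b\s$.
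The result is a cycle factor $\cC$ of $G$, whose cycles keep their names.

The first kind of insertion gives $L(a,u,b)$ the three \emph{new edges}
\begin{equation}\label{eq:new}
a0u\s b0,\qquad a0u1b\s,\qquad a0u\s b1,
\end{equation}
none of which lies within a block.
The second kind takes place on a cycle $U(\eps,u,b)$ of length~2, so one copy of $1u1b\s$ survives.
Hence only edges of the form $a0u0b\s$ are lost.

\subsection{Flippable pairs}\label{sec:pairs}

We use the following pairs, for all choices of Dyck words that give strings of length $2n+1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|ll}
 &\text{first edge}&\text{on the cycle}&\text{second edge}&\text{on the cycle}\\\hline
\text{(P1)}&a\,\underline{0}\,u\,1\,b\,\s&L(a,u,b)&a\,\underline{1}\,u\,1\,b\,\s&U(a,u,b)\\
\text{(P2)}&a\,0\,u\,\underline{1}\,v\,0\,\s\,b\,1&L(a,u1v0,b)&a\,0\,u\,\underline{0}\,v\,0\,\s\,b\,1&L(a,u,b1v0)\\
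\text{(P3)}&a\,0\,\s\,1\,u\,\underline{0}\,b\,1&L(a,\eps,1u0b)&a\,0\,\s\,1\,u\,\underline{1}\,b\,1&U(1a0,u,b)
\end{array}
\]
The two edges of a pair differ only in the underlined bit, so the pair is flippable.

\begin{lemma}\label{lem:pairs}
Each edge in the table lies on the stated cycle of $\cC$, and no edge is in two pairs.
\end{lemma}

\begin{proof}
Each first edge is one of the new edges~\eqref{eq:new} of the triple shown next to it, and within a row this triple determines the pair.
Row (P1) uses the second edge in~\eqref{eq:new}.
Rows (P2) and (P3) use the third, for triples with nonempty and empty middle entry, respectively.
So the first edges are distinct.

Each second edge lies within a block, and hence is not a first edge.
Deleting the fixed bits of the block, which are $1u1b$, $a0u0$ and $1u1b$ in the three rows, leaves
\[
a\s,\qquad v0\s b1,\qquad a0\s1.
\]
These are cyclic shifts of $a\s$, $b1v0\s$ and $1a0\s$, respectively.
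By Lemma~\ref{lem:mid} the edges lie on the stated cycles, and none of them was lost in an insertion.
A second edge determines its row, since only (P2) uses lower blocks and only (P1) has the $\s$ at the end.
It then determines the pair, since the block gives two of the Dyck words and the string displayed above gives the rest.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemmas~\ref{lem:join} and~\ref{lem:pairs}, it is enough to show that the graph $\cH$ defined by the pairs (P1)--(P3) is connected.
By (P1), every cycle is equal or adjacent to some $L(a,u,b)$.
From there we walk in $\cH$ as follows, using~\eqref{eq:leaf} and~\eqref{eq:rot}.
\begin{enumerate}[label=(\alph*)]
\item \emph{Empty the first entry.}
If $a\neq\eps$, choose $1a'0\in[a]$ with $a'\in D$.
Then (P1) leads to $U(a,u,b)=U(1a'0,u,b)$, and (P3) leads on to $L(a',\eps,1u0b)$.
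Repeat until the first entry is empty.
\item \emph{Empty the middle entry.}
If $u\neq\eps$, write $u=u'1v0$ with $u'\in D$.
Then (P2) leads from $L(a,u,b)$ to $L(a,u',b1v0)$.
Repeat until the middle entry is empty.
\item \emph{Move the last entry to the middle, leaf by leaf.}
If $b\neq\eps$, choose $b'10\in[b]$.
Then (P2) with $v=\eps$, read from right to left, leads from $L(a,u,b)=L(a,u,b'10)$ to $L(a,u10,b')$.
Repeat until the last entry is empty.
\end{enumerate}
The walk always ends at $L(\eps,(10)^{n-1},\eps)$, so $\cH$ is connected.
\end{proof}

For example, if $n=2$, then there are six cycles and five pairs.
Flipping all five gives the following Hamilton cycle, read row by row:
\[
\begin{array}{cccccccccc}
00100&00110&00010&00011&01011&11011&11001&11000&11010&01010\\
01000&01001&00001&00101&00111&10111&10011&10001&10000&10010\\
10110&11110&01110&01111&01101&11101&10101&10100&11100&01100
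\end{array}
\]

\section{More than four levels}\label{sec:all}

For even $k\geq 0$, let $G_{n,k}$ be the subgraph of $Q_{2n+1}$ induced by the strings $x$ with $|h(x)|\leq k+1$.
It consists of the middle $k+2$ levels, or of the whole cube if $k\geq 2n$.
In particular, $G_{n,0}=M_n$.
A \emph{ballot word} is a string of even length with no unmatched~0.
Theorem~\ref{thm:all} follows by taking $k=2\ell-2$ in the next lemma.
The prescribed edges in it are those at which the next step of the induction makes its insertions.

\begin{lemma}
For every even $k\geq 2$ and every $n\geq 0$, the graph $G_{n,k}$ has a Hamilton cycle that contains the edge $y\s$ for all ballot words $y$ of length $2n$ and height at most~$k$.
\end{lemma}

\begin{proof}
We use induction on $k$, treating the base case $k=2$ together with the induction step.
For $n=0$ we take the cycle of length~2, so let $n\geq 1$.
The letter $w$ denotes a ballot word of height at most $k-2$, and all vertices and edges below have length $2n+1$.

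\emph{The partition.}
The lower blocks are now the sets $\{a0u0z\beta : z\beta\in G_{m,k-2}\}$, and the upper blocks are the sets $\{z1u1w\beta : z\beta\in M_m\}$ with $h(w)=k-2$.
By~\eqref{eq:fact}, the lower blocks partition the vertices $y\beta$ of height at most $k-3$ with $p(y)\geq 2$, and the upper blocks partition those of height $k\pm1$ with $q(y)\geq k$.

A vertex $y\beta$ in no block satisfies $p(y)\leq 1$ and $h(y)\leq k-2$.
This is clear at heights up to $k-3$.
At heights $k\pm 1$ it follows from $k-2\leq h(y)\leq k-1-p(y)$, as $h(y)$ is even.
Conversely, these two conditions imply $h(y)\geq 0$ and $q(y)<k$, so both $y0$ and $y1$ are vertices in no block.
The uncovered vertices are therefore the ends of the edges $a0u1w\s$ and $1u0w\s$.

A nonempty ballot word begins with $1u0$ or with $1u1$, according to whether its first bit is matched, and the rest is again a ballot word.
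Thus the edges $y\s$ with $y$ a ballot word of height at most $k-2$, all of which are uncovered, consist of the edges $1u0w\s$ just listed and, in addition, the edges $1u1w\s$ with $h(w)<k-2$.
The edges $1u1w\s$ with $h(w)=k-2$ are the upper blocks with $m=0$.
Let $S(u,w)$ be the 4-cycle through $1u0w\s$ and $1u1w\s$.
Altogether, the vertex set is partitioned by the lower blocks, the upper blocks with $m\geq 1$, the edges $a0u1w\s$, and the cycles $S(u,w)$.

\emph{The cycle factor.}
Cover the upper blocks with $m\geq 1$ using Lemma~\ref{lem:mid}, and let $U(a,u,w)$, $a\neq\eps$, be the cycle through $a1u1w\s$.
Cover each lower block using Lemma~\ref{lem:mid} if $k=2$, and by the Hamilton cycle from the induction hypothesis if $k\geq 4$.
In both cases, every edge $a0u0w\s$ lies on a cycle $L(a,u,w)$, and every cycle in a lower block has such a name.
Insert $a0u1w\s$ at this edge, which creates the new edges~\eqref{eq:new} with $w$ in place of~$b$.
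Together with the cycles $S(u,w)$, we obtain a cycle factor of $G_{n,k}$.
Each prescribed edge $y\s$ lies on a cycle $S(u,w)$ or $U(a,u,w)$.

\emph{The pairs.}
We use the following pairs, and if $k=2$ we also use (P2).
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ll|ll}
 &\text{first edge}&\text{on the cycle}&\text{second edge}&\text{on the cycle}\\\hline
\text{(P4)}&\underline{0}u\s w0&L(\eps,u,w)&\underline{1}u\s w0&S(u,w)\\
\text{(P5)}&1a\underline{0}v0\s w1&L(1a0v,\eps,w)&1a\underline{1}v0\s w1&S(a1v0,w)\\
\text{(P6)}&a01v\underline{0}u1w\s&L(a,1v0u,w)&a01v\underline{1}u1w\s&U(1v0a,u,w)\ \text{ if }h(w)=k-2,\\
 &&&&L(a,\eps,v1u1w)\ \text{ otherwise.}
\end{array}
\]
Every edge listed on a cycle $L$ is a new edge of the stated triple, and the entries for $S$ are immediate.
The entry for $U$ holds by the last part of Lemma~\ref{lem:mid}, since $a01v\s$ is a cyclic shift of $1v\s a0$.

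The three rows are distinguished by the last symbol of their edges.
Within a row, no first edge is a second edge: in (P4) and (P5) they lie on cycles of different kinds, and in (P6) a second edge lies within a block or belongs to a triple with empty middle entry.
By~\eqref{eq:fact}, either edge determines the words that occur in its pair.
The pairs (P2) use only edges within lower blocks and new edges $a0u\s w1$ with $u\neq\eps$, and these do not appear in the table.
So no edge is in two pairs.
No prescribed edge is in a pair, because the edges in (P6) have an unmatched~0.

\emph{Connectivity.}
By (P4), (P6) and the fact that every nonempty Dyck word has the form $1v0a$, each cycle $S$ or $U$ is adjacent in $\cH$ to a cycle $L$.
Next, all cycles $L(a,u,w)$ with the same $a$ lie in one component.
For $k=2$ this is shown by steps (b) and (c) of Section~\ref{sec:proof}, which use only (P2) and work for every~$a$.
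For $k\geq 4$, the cycle $L(a,u,w)$ does not depend on $w$, and (P6) with $w\in D$ links each one with $u\neq\eps$ to the one with $u=\eps$.
Finally, (P5) and (P4) lead from $L(1a0v,\eps,w)$ via $S(a1v0,w)$ to $L(\eps,a1v0,w)$.
Hence $\cH$ is connected, and Lemma~\ref{lem:join} gives the required Hamilton cycle.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item Gregor, Mi\v{c}ka and M\"utze~\cite{GMM} ask for an efficient algorithm that generates a Gray code for the middle $2\ell$ levels.
Can the spanning trees in our proofs be chosen so that each string is computed in constant time, using space linear in~$n$?
\item Our method does not cover $\ell=1$, as $M_n$ has no 4-cycles.
Is there a proof of comparable length that treats all $\ell\geq 1$ alike?
\end{itemize}

\end{document}
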